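# Equations in modular forms of positive weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_1,\dots,f_n$ be quasi-modular forms of positive weight, poles at infinity being allowed: for example $\Delta$, the Eisenstein series, $j'$ or $j''$. The existential closedness problem asks which algebraic varieties meet the graph of $(f_1,\dots,f_n)$. For the function $j$, which has weight $0$, it was recently solved by V. Aslanyan. We solve it in positive weight for all product varieties, and more generally for systems whose arguments are algebraic functions of the unknowns. We deduce this from a local theorem, in which the arguments and the coefficients are only assumed to be analytic.

## 1. Introduction and statement of the results

### 1.1. Forms and their graphs

Let $\mathfrak H$ be the upper half-plane, $E_2,E_4,E_6$ the normalized Eisenstein series, $\Delta$ the discriminant and $j=E_4^3/\Delta$. In this article, a *form* is a non-zero homogeneous element $f$ of $\mathbf C[E_2,E_4,E_6,\Delta^{-1}]$ of weight $2\kappa>0$. All the derivatives $j',j'',\dots$ are forms. We extend $f$ to $\mathbf C\setminus\mathbf R$ by $f(z)=\pm f(-z)$, with either choice of sign.

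Fix forms $f_1,\dots,f_n$, of weights $2\kappa_1,\dots,2\kappa_n$, and put
$$\mathcal G=\{(z,w)\in\mathbf C^n\times\mathbf C^n\ :\ z_k\notin\mathbf R,\ w_k=f_k(z_k)\text{ for all }k\}.$$

An irreducible subvariety $V$ of $\mathbf C^n\times\mathbf C^n$ is *broad* if, for every set $S$ of indices, its projection to the coordinates $(z_k,w_k)_{k\in S}$ has dimension at least $|S|$. It is *free* if no coordinate is constant on $V$ and no relation $z_k=gz_l$, with $k\ne l$ and $g\in\mathrm{PGL}_2(\mathbf Q)$, holds on $V$. One expects $V\cap\mathcal G$ to be Zariski dense in $V$ whenever $V$ is free and broad.

### 1.2. Results of V. Aslanyan and earlier results

The corresponding conjectures for $j$ and for the triple $(j,j',j'')$ were formulated by Aslanyan and Kirby [AK]. There, freeness also excludes modular relations. The following is known.

a) For $j$, Eterović and Herrero [EH] treated the varieties which project dominantly to the $z$-space. Gallinaro [G] treated the products $W\times Z$ in which $W$ is defined by real homographies. Both papers also contain partial results involving derivatives.

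b) Aslanyan [A] proved the whole conjecture for $j$ on $\mathbf C\setminus\mathbf R$, and showed that both half-planes are needed.

c) For $(j,j',j'')$, Aslanyan, Eterović and Mantova [AEM] settled the case $n=1$. The general case is open.

In [A] the equations are rescaled near a real point, and a limit system is solved. A form of weight $2\kappa$ has typical size $y^{-\kappa}$ at distance $y$ from the real axis, so that this limit degenerates. Some of the values must then be made smaller than their typical size by a power of $y$, while the others are kept under control. For $\Delta$, which has no zeros, this forces an argument into a cusp, at a height of order $\log(1/y)$.

### 1.3. Algebraic arguments

**Theorem 1.** — *Let $W$ and $Z$ be irreducible subvarieties of $\mathbf C^n$ such that $W\times Z$ is free and broad. Then $(W\times Z)\cap\mathcal G$ is Zariski dense in $W\times Z$.*

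This is a consequence of the following result, in which the equations between the $w_k$ may depend on $z$.

**Theorem 2.** — *Let $V$ be a free subvariety of $\mathbf C^n\times\mathbf C^n$, and let $m$ be the dimension of its projection to the $z$-space. Suppose that, after renumbering, $z_1,\dots,z_m,w_{m+1},\dots,w_n$ are algebraically independent on $V$. Then $V\cap\mathcal G$ is Zariski dense in $V$.*

Systems with as many equations as unknowns are allowed. For example, the solutions of
$$\Delta(z_1)\Delta(z_2)=j''(z_1+z_2),\qquad \Delta(z_1)+z_1\Delta(z_2)=E_2(z_1z_2)$$
are Zariski dense in $\mathbf C^2$.

**Remark 1.** — We do not prove the expectation of subsection 1.1 for all free and broad varieties. Theorem 2 leaves out systems in which a value of a form must serve as an argument, such as $w_1=z_1$, $z_2=z_1^2$, $z_3=w_2$. Each argument also carries only one form, whereas the conjecture of [AK] allows $j,j',j''$ at the same argument.

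### 1.4. Analytic arguments

Let $\Omega$ be an open ball of $\mathbf R^m$. Let $\varphi_1,\dots,\varphi_n$ be non-constant real analytic functions on $\Omega$, pairwise inequivalent under $\mathrm{PGL}_2(\mathbf Q)$. We extend them holomorphically to a connected complex neighbourhood of $\Omega$. Let $\mathcal K$ be a field of meromorphic functions on this neighbourhood.

**Theorem 3.** — *Suppose that $\varphi_1,\dots,\varphi_m$ are the coordinate functions. Let $\mathfrak p$ be a prime ideal of $\mathcal K[w_1,\dots,w_n]$ which contains none of the $w_k$ and no non-zero element of $\mathcal K[w_{m+1},\dots,w_n]$. Let $F_1,\dots,F_r\in\mathfrak p$ and $R\notin\mathfrak p$ be polynomials. Then every point of $\Omega$ is a limit of points $\xi\in\mathbf C^m$ such that no $\varphi_k(\xi)$ is real and, with $w_k=f_k(\varphi_k(\xi))$,*
$$F_1(\xi,w)=\dots=F_r(\xi,w)=0,\qquad R(\xi,w)\neq0.$$

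**Corollary.** — *Suppose that $m=1$. If $F\in\mathcal K[w_1,\dots,w_n]$ has at least two monomials, the zeros of $F(\xi,f_1(\varphi_1(\xi)),\dots,f_n(\varphi_n(\xi)))$ accumulate at every point of $\Omega$.*

Sections 2 and 3 contain the tools. In section 4 we replace each form by a rational function, and use a generic solution of the resulting algebraic system to decide how large each value should be. In section 5 we place in cusps, one after the other, the arguments at which a power of $\Delta$ has to be very small. Equidistribution does not control the arguments which depend on these. We show that the corresponding values vary slowly, which suffices for a contraction argument. The remaining arguments are placed in section 6.

## 2. Rescaling a form near the real axis

### 2.1. Conventions

We put $\mathbf G=\mathrm{PSL}_2(\mathbf R)$ and $\Gamma=\mathrm{PSL}_2(\mathbf Z)$. We denote by $n(x)$ and $a(y)$ the elements $\tau\mapsto\tau+x$ and $\tau\mapsto y\tau$ of $\mathbf G$. Vectors are measured by the maximum norm.

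In asymptotic statements, the objects which are not said to be *fixed* depend on an integer parameter. Limits and the symbols $O,o,\asymp,\sim$ refer to a non-principal ultrafilter on the set of these integers. Thus bounded quantities converge, and bounded holomorphic functions converge locally uniformly.

We shall use the diagonal principle: if countably many limit relations can be arranged for each fixed $M$, they can be arranged for any $M$ tending to infinity slowly enough.

### 2.2. The functions $f|g$

For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathbf G$, define $E_4|g$ and $E_6|g$ as usual, and put
$$(E_2|g)(\tau)=\frac{E_2(g\tau)}{(c\tau+d)^2}-\frac{6c}{\pi i(c\tau+d)}.$$
Substituting these functions in the expression of a form $f$ defines $f|g$. It depends continuously on the coset $\Gamma g$, and
$$(f|n(x)a(y))(\tau)=y^\kappa f(x+y\tau),\qquad (f|gn(s))(\tau)=(f|g)(\tau+s).\tag{1}$$

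Recall that $E_4,E_6,\Delta$ are units of $\mathbf C[j,j',(j(j-1728)j')^{-1}]$, and that $E_2$ is a polynomial of degree $1$ in $j''$ over this ring.

**Lemma 1.** — *A form without zeros in $\mathfrak H$ is a constant multiple of a power of $\Delta$.*

By the main theorem of [AEM], if an irreducible polynomial in $z,j,j',j''$ involves $j''$, its zeros in $\mathfrak H$ give a Zariski dense subset of the corresponding hypersurface. Hence a form which involves $E_2$ has zeros. If $f$ does not involve $E_2$ and has no zeros, then $f^6/\Delta^\kappa$ is a polynomial in $j$ without zeros, hence a constant.

We shall use the following theorem of Pila [P]. Let $\psi_1,\dots,\psi_r$ be non-constant rational functions on an irreducible variety $W$, with values in $\mathfrak H$ near some point, and pairwise inequivalent under $\mathrm{PGL}_2(\mathbf Q)$. Then the $3r$ functions $j(\psi_k),j'(\psi_k),j''(\psi_k)$ are algebraically independent over $\mathbf C(W)$. Taking $\psi_k=g_k\tau$, we obtain:

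**Lemma 2.** — *If the $g_k\in\mathbf G$ lie in distinct cosets $\mathrm{PGL}_2(\mathbf Q)g_k$, the functions $f_k|g_k$ are algebraically independent over $\mathbf C$.*

**Lemma 3.** — *Let $f$ be a form. There exists $\varepsilon_0>0$ such that, for $0<|u|<\varepsilon_0$, the set of $g\in\mathbf G$ with $(f|g)(i)=u$ is non-empty. For $u$ in a dense open subset of this punctured disc, $(f|g)'(i)$ takes at least two values on that set.*

Consider $\chi(z)=\mathrm{Im}(z)^\kappa f(z)$ in a small punctured neighbourhood of a zero of $f$, or of the cusp if $f$ has no zeros. It tends to $0$ at the puncture and has non-zero winding number around it. It therefore takes all small non-zero values. It is a local diffeomorphism, since $|f'/f|>\kappa/\mathrm{Im}(z)$ there. By (1), every small $u\ne0$ is thus attained on the open set $\mathcal O$ where $g\mapsto(f|g)(i)$ is a submersion.

It remains to see that $g\mapsto((f|g)(i),(f|g)'(i))$ has rank $3$ on a dense subset of $\mathcal O$. Otherwise we would have $(f|g)'(i)=\Phi((f|g)(i))$ on an open set, with $\Phi$ smooth. By (1) and the uniqueness theorem for differential equations, $f|g$ would locally be determined by its value at $i$. Uncountably many $g$ would then give the same function, contrary to Lemma 2.

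### 2.3. Equidistribution at prescribed scales

The next proposition is a variant of the approximation theorem of [A], in which the scales are imposed. The use of osculating homographies and of Ratner's theorem is taken from [A]; see also [G] and Shah [S].

**Proposition 1.** — *Fix finitely many real analytic functions $\psi_k$ near $\xi_0\in\mathbf R^m$, a vector $e$ such that all the $\partial_e\psi_k(\xi_0)$ are non-zero, and elements $g_k\in\mathbf G$. Suppose that the numbers $\psi_k(\xi_0)$ are irrational and pairwise inequivalent under $\mathrm{PGL}_2(\mathbf Q)$. Let $x_0\to\xi_0$ be real and let $y_k\to0$ be positive. Then there exists $x=x_0+se$, with $s$ real and $s=O(\max y_k^{1/3})$, such that*
$$\Gamma n(\psi_k(x))a(y_k)\to\Gamma g_k\quad\text{for all }k.$$

It suffices to prove that these tuples become equidistributed when $s$ runs through $[0,\max y_k^{1/3}]$. Conjugating some factors by $\tau\mapsto-\tau$, we may assume that $\partial_e\psi_k(\xi_0)>0$.

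a) *Generic horocycles.* Let $h_k\in\mathbf G$ satisfy $h_k\infty=\psi_k(\xi_0)$. By Ratner's theorem [R], the orbit $(\Gamma h_kn(t))_k$ is equidistributed in an orbit of finite volume of a connected subgroup containing the diagonal flow. This subgroup surjects onto each factor, since no $h_k\infty$ is a cusp.

Suppose that it is not the whole product. By Goursat's lemma, its projection to two factors $k,l$ is the graph of an automorphism fixing every $n(t)$, that is, of the conjugation by some $n(t_0)$. Finiteness of the volume implies that $h_ln(t_0)h_k^{-1}$ commensurates $\Gamma$, hence lies in $\mathrm{PGL}_2(\mathbf Q)$. This is impossible, because it maps $\psi_k(\xi_0)$ to $\psi_l(\xi_0)$. The orbit is therefore equidistributed in the whole product.

Dani and Margulis ([DM], Theorem 2) proved that orbit segments of length tending to infinity become equidistributed whenever their origins tend to a point whose orbit is equidistributed in the whole space. We shall use their result in this form.

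b) *Comparable scales.* Suppose that all the $y_k$ are $\asymp y$, and let $x_1\to\xi_0$. Let $h_k\in\mathbf G$, with bottom row $(c_k,d_k)$, be defined by
$$\psi_k(x_1-e/t)=h_kt+O(t^{-3})\qquad(t\to\infty).$$
The $h_k$ converge to elements of the kind considered in a). For $t\asymp y^{-1/2}$, a matrix computation gives
$$n(\psi_k(x_1-e/t))\,a(y_k)=h_kn(t)\,a(y_kc_k^2t^2)\,(1+o(1)).$$
The factor $a(y_kc_k^2t^2)$ converges to a continuous function of $t\sqrt y$. Subdividing the range of $t\sqrt y$ and applying a), we obtain equidistribution on the segment $x_1-[\sqrt y,2\sqrt y]e$. Since $x_1$ is arbitrary, we obtain it on every segment of direction $e$ which tends to $\xi_0$ and whose length divided by $\sqrt y$ tends to infinity.

c) *The general case.* Group the indices according to the order of magnitude of $y_k$, and let $\mu$ be the limit distribution. By b), its marginal on each group is the Haar measure.

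Let $y$ be the smallest scale. Replacing $s$ by $s+ty$ shows that $\mu$ is invariant under a flow which acts by non-trivial horocycle flows on the factors of the corresponding group, and trivially on the others. This flow is ergodic on that marginal. Hence $\mu$ is the product of that marginal and of its marginal on the other factors. We conclude by induction on the number of groups.

**Remark 2.** — Let $\eta_k\to0$ be non-zero real numbers. Applying Proposition 1 to the functions $\mathrm{sgn}(\eta_k)\psi_k$ and the scales $|\eta_k|$, we obtain
$$|\eta_k|^{\kappa_k}f_k(\psi_k(x)+\eta_k\tau)\to\pm(f_k|g_k)(\tau)\tag{2}$$
locally uniformly in $\mathfrak H$. The sign does not depend on $g_k$.

## 3. Two estimates

### 3.1. Preliminary reductions

Let us take up the data of Theorem 3. We may assume that $\mathcal K$ is countable and contains the $\varphi_k$ and their partial derivatives, replacing $\mathfrak p$ by a minimal prime of its extension if necessary.

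Let $Z$ be the variety over $\mathcal K$ defined by $\mathfrak p$. If $\dim Z>n-m$, complete $w_{m+1},\dots,w_n$ to a transcendence basis of its function field by some other coordinates. We adjoin these to $\mathcal K$, identifying them with complex constants algebraically independent over $\mathcal K$. We may thus assume that $\dim Z=n-m$.

At almost every point $\xi_0\in\Omega$, all the non-zero elements of $\mathcal K$ are holomorphic and non-zero. We fix such a point; it suffices to find solutions tending to it. The $\varphi_k(\xi_0)$ are irrational and pairwise inequivalent under $\mathrm{PGL}_2(\mathbf Q)$. Evaluation at $\xi_0$ identifies $\mathcal K$ with a subfield $\mathbf k$ of $\mathbf C$. Any finite collection of algebraic data over $\mathcal K$ can be specialized at all points $\xi$ near $\xi_0$. Unless we say otherwise, it is specialized at $\xi_0$.

### 3.2. The sizes of the points in a fibre

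**Lemma 4.** — *Let $X\to\mathbf A^N$ be a dominant morphism of irreducible varieties of dimension $N$ over $\mathcal K$. Let $v_1,\dots,v_D$ be invertible regular functions on $X$, and put $\mathrm{Log}=(\log|v_1|,\dots,\log|v_D|)$. There exist a constant $C$ and finitely many non-zero polynomials $H_\nu$ on $\mathbf A^N$ with the following properties.*

*a) The morphism is finite and étale over the set where no $H_\nu$ vanishes.*

*b) Let $(\xi,\omega)$ and $(\xi',\omega')$ be points at which no $H_\nu$ vanishes, with $\xi,\xi'$ near $\xi_0$. For every point $\mathbf x$ above the first, there is a point $\mathbf x'$ above the second such that*
$$|\mathrm{Log}\,\mathbf x-\mathrm{Log}\,\mathbf x'|\le C+C\max_\nu\Big|\log\Big|\frac{H_\nu(\xi,\omega)}{H_\nu(\xi',\omega')}\Big|\Big|.$$

Assertion a) is standard. Let $d$ be the degree. Choose $d(D-1)+1$ monomials in $v_1,\dots,v_D$, any $D$ of which have linearly independent exponents. Include among the $H_\nu$ the numerators and denominators of the non-zero coefficients of their characteristic polynomials.

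The logarithms of the moduli of the roots of a polynomial of degree $d$ are given, up to a bounded error, by the slopes of its Newton polygon for $\log|\cdot|$. So, for each of our monomials, there is a point $\mathbf x'$ at which the logarithm of its modulus satisfies the required estimate. There are only $d$ points $\mathbf x'$, so one of them serves for $D$ monomials. This proves b).

### 3.3. A doubling inequality

For $z\notin\mathbf R$, let $\mathrm{ht}(z)$ be the largest imaginary part in the orbit of $z$ under $\mathrm{PGL}_2(\mathbf Z)$. The function $\log\mathrm{ht}$ is $1$-Lipschitz for the hyperbolic metric.

**Lemma 5.** — *Fix functions $\psi_k$ holomorphic near a closed polydisc $\mathcal D$, and numbers $D$ and $C_0$. There exists $C$ with the following property. Let $t\mapsto z(t)$ map the polydisc $|t|<4$ into $\mathcal D$ by a homography in each coordinate. Suppose that each $\psi_k(z(t))$ stays in one half-plane, within hyperbolic distance $C_0/\mathrm{ht}(\psi_k(z(0)))$ of $\psi_k(z(0))$. Then every polynomial $h(t)$ of degree at most $D$ in the functions $f_k(\psi_k(z(t)))$ satisfies*
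$$\sup_{|t|\le3}|h|\le C\sup_{|t|\le1}|h|.$$

An element of $\mathrm{PGL}_2(\mathbf Z)$ moves the values of $\psi_k(z(t))$ into a fixed vertical half-strip, on which $E_2,E_4,E_6$ are definable in the o-minimal structure $\mathbf R_{\mathrm{an},\exp}$ (see [DMi], [PS]). Regarding all the matrix entries and coefficients as parameters, we see that the functions $h$ belong to one definable family. The same holds for their restrictions to complex lines through $0$. A non-constant restriction therefore takes each value a bounded number of times.

The rest is Montel's classical argument (compare [RY]). Consider a sequence of non-constant restrictions, bounded by $1$ on the unit disc. After passing to a subsequence, they eventually omit $0$ and $1$ on each compact subset of the disc of radius $4$ which avoids a certain finite set. They form a normal family there, and they cannot tend to infinity. So they are bounded on some circle of radius between $3$ and $4$. The lemma follows from the maximum principle.

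## 4. An algebraic model of the system

### 4.1. Choice of constants

We call a set of indices *independent*, or a *basis*, if the corresponding differentials $d\varphi_k(\xi_0)$ have this property. If $B$ is a basis, the $\varphi_p$, $p\in B$, are local coordinates, and we put $a_{kp}=(\partial\varphi_k/\partial\varphi_p)(\xi_0)$. By the choice of $\xi_0$, if $a_{kp}=0$ then $\varphi_k$ does not depend on $\varphi_p$. There are only finitely many numbers $a_{kp}$; let $C_1$ bound the sums $\sum_p|a_{kp}|$.

Fix a small closed polydisc $\mathcal B$ of points $(\beta,b)\in\mathbf C^n\times\mathbf C^n$, with $|\beta|,|b|\le1$, and a number $c_0>0$, such that for all $k$, all bases $B$ and all $P\subset B$, the linear form $\sum_{p\in P}a_{kp}b_p$ is either zero or of modulus at least $c_0$ on $\mathcal B$. Put $c_1=c_0/(1+C_1)$.

Let $\varepsilon_0<1$ satisfy Lemma 3 for all the $f_k$. Fix positive numbers $A^{(1)},\dots,A^{(m)}$ such that
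$$2C_1(1+1/c_1)A^{(m)}<\varepsilon_0.\tag{3}$$
We take them increasing so fast that every non-zero $|a_{kp}|A^{(s)}$ exceeds $2C_1A^{(s-1)}$. When $P$ is an ordered independent set and $p$ is its $s$-th element, we write $A_p=A^{(s)}$.

From now on $y>0$ tends to $0$, and $\Lambda=\log(1/y)$.

### 4.2. The model

Let $P$ be an independent set. Let $P^*$ be the set of $k\notin P$ such that $\varphi_k$ is a function of the $\varphi_p$, $p\in P$, and let $T$ be the set of the remaining indices. For $\zeta\in\mathbf A^m$, put $\lambda_k=d\varphi_k(\zeta)$.

Consider the following system, with unknowns $w\in Z$ and $\zeta$, and parameters $\omega=(y,(u_k)_{k\in P^*},(\beta_k)_{k\in T},b)$:
$$\lambda_p=b_p\ \ (p\in P),\qquad y^{\kappa_k}w_k=u_k\ \ (k\in P^*),\qquad y^{\kappa_k}w_k=\beta_k\Big(1-\frac{b_k}{\lambda_k}\Big)^{\kappa_k}\ \ (k\in T).\tag{4}$$
We require $y$ and the functions
$$R,\qquad w_1,\dots,w_n,\qquad \lambda_k\ \text{ and }\ \lambda_k-b_k\quad(k\in T)\tag{5}$$
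to be non-zero. A solution will be called a *root* above $\omega$.

The pairs formed by a parameter and a root make up an irreducible variety $X_P$ over $\mathcal K$, with coordinates $w,\zeta,y,(b_k)_{k\notin P}$. It has the same dimension as the space of parameters. When it dominates that space, we apply Lemma 4 to it and to the functions (5).

### 4.3. Configurations

A *configuration* consists of an ordered independent set $P$, such that $f_p$ has no zeros for $p\in P$, together with data satisfying conditions (C1) to (C4) below.

For each $p\in P$ we are given a rational number $r_p$, with denominator $q_p$, and a point $\sigma_p\in\mathfrak H$, with imaginary part $Y_p$. We put
$$z_p(\sigma_p)=r_p-\frac1{q_p^2\sigma_p}.$$
By Lemma 1, with $\alpha_p=\pi\kappa_p/3$, we have
$$f_p(z_p(\sigma_p))\sim C_p\,(q_p\sigma_p)^{2\kappa_p}e^{i\alpha_p\sigma_p}\qquad(Y_p\to\infty),\tag{6}$$
where $C_p$ is independent of $\sigma_p$ and has a fixed non-zero modulus.

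**(C1)** We have $Y_p\to\infty$, $Y_p=O(\Lambda)$, $\sigma_p\sim iY_p$, $q_p^2Y_p\sim1/(A_py)$ and $r_p=\varphi_p(\xi_0)+O(y^{1/4})$.

Thus $\mathrm{Im}\,z_p\sim A_py$. For $k\in P^*$, let $z_k(\sigma)$ be the value of $\varphi_k$ when $\varphi_p=z_p(\sigma_p)$ for $p\in P$. By the choice of the $A_p$, we have $|\mathrm{Im}\,z_k|\asymp y$. We put $u_k(\sigma)=y^{\kappa_k}f_k(z_k(\sigma))$.

**(C2)** If $k\in P^*$ and $\varphi_k$ depends on $\varphi_p$, then $\mathrm{ht}(z_k(\sigma))=o(Y_p)$.

**(C3)** For every fixed non-zero $H\in\mathbf k[(u_k)_{k\in P^*}]$, we have $\log|H(u(\sigma))|=o(\Lambda)$, and $H(u(\sigma+t))\sim H(u(\sigma))$ uniformly for bounded $t$.

By (C3), the value at $(y,u(\sigma))$ of a non-zero element of $\mathbf k[y,u]$ is equivalent to that of its term of lowest degree in $y$. The finite limits of quotients of such values form a countable field $\mathbf k_\sigma$ containing $\mathbf k$. We call a fixed tuple *generic* if its coordinates are algebraically independent over $\mathbf k_\sigma$.

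Let $H$ be a non-zero polynomial in further variables $\theta$, with coefficients in $\mathbf k[y,u]$. Let $[H]$ be the largest modulus of its coefficients at $(y,u(\sigma))$. Dividing by the largest coefficient, we see that
$$|H(y,u(\sigma),\theta)|\asymp[H]\quad\text{if $\theta$ tends to a generic tuple.}\tag{7}$$

**(C4)** We are given a generic $(\beta,b)\in\mathcal B$ and a root $(w,\zeta)$ above $(y,u(\sigma),\beta,b)$. For $p\in P$ we have $|w_p|\asymp|f_p(z_p(\sigma_p))|$. If moreover $k\in T$ and $f_k$ has no zeros, then $\log^+(1/|\lambda_k-b_k|)=O(Y_p)$.

By (7) and (C4), the variety $X_P$ dominates the space of parameters.

**Lemma 6.** — *There is a configuration with $P=\emptyset$.*

By (7), we only have to check that $X_\emptyset$ dominates the space of parameters. For constant $y$ and $b$, we have
$$d\log\beta_k=d\log w_k-\mu_k\,d\log\lambda_k,\qquad \mu_k=\frac{\kappa_kb_k}{\lambda_k-b_k}.\tag{8}$$
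The exterior product of these $n$ forms on $Z\times\mathbf A^m$ is a polynomial in the $\mu_k$. The coefficient of $\mu_1\cdots\mu_m$ is, up to sign, $\bigwedge_{k\le m}d\log\lambda_k\wedge\bigwedge_{k>m}d\log w_k$, which is non-zero. Hence the product is non-zero for general $b$.

### 4.4. The root of a configuration

**Lemma 7.** — *Consider a configuration. There is a fixed ball $U$ centred at $(\beta_k)_{k\in T}$ such that the root extends holomorphically to the parameters $(y,u(\sigma+t),\beta',b)$ and the specializations $\xi=\xi_0+y^{1/4}\xi'$, for $\beta'\in U$ and bounded $t,\xi'$. Each function (5), divided by its value at the given root, converges to a nowhere vanishing holomorphic function of $\beta'$ alone.*

By (C3), replacing $\xi_0$ by $\xi$ and $\sigma$ by $\sigma+t$ multiplies the value of a non-zero element of $\mathcal K[y,u]$ by $1+o(1)$. By (7), each $H_\nu$, divided by its central value, therefore converges to a polynomial in $\beta'$. Choose $U$ so that these polynomials have modulus between $1/2$ and $2$ on it. The root then extends by Lemma 4, a).

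By Lemma 4, b), its $\mathrm{Log}$ stays at bounded distance from a set of bounded cardinality. By continuity, it stays at bounded distance from its central value. The bounds do not depend on the size of $t$ and $\xi'$. The limits thus exist and do not vanish, and they are independent of $t,\xi'$ by Liouville's theorem.

**Lemma 8.** — *In a configuration, the $\lambda_k$ are bounded.*

Suppose that $|\zeta|\to\infty$, and put $\zeta'=|\zeta|\lim(\zeta/|\zeta|)$. For each $k$, either $d\varphi_k(\zeta')=0$, or $\lambda_k\to\infty$ and $d\varphi_k(\zeta')\sim\lambda_k$. The second case occurs, and only for indices in $T$.

The points $(w,\zeta+s\zeta')$ are roots above parameters in which only $\beta$ varies. By (8), we have $d\beta/ds\to0$ at $s=0$. By Lemma 7 and Cauchy's inequalities, $d\log\lambda_k/ds\to0$ for all $k\in T$. This is a contradiction.

## 5. Placing arguments in the cusps

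**Proposition 2.** — *There is a configuration in which $f_k$ has a zero for every $k\in T$ such that $\lambda_k\to b_k$.*

We start from a configuration which does not have this property, and construct one with a larger set $P$. Since $|P|\le m$, the proposition will follow from Lemma 6.

### 5.1. Choice of a new cusp

Among the $k\in T$ for which $f_k$ has no zeros, let $l$ minimize $|\lambda_k-b_k|$. Then $\lambda_l\to b_l$. Put $\alpha_l=\pi\kappa_l/3$, and define $Y$ by $|y^{\kappa_l}w_l|=e^{-\alpha_lY}$. By (4),
$$Y\asymp\log(1/|\lambda_l-b_l|)\to\infty .$$
By (C4), we have $Y=O(Y_p)$ for all $p\in P$. We also have $Y=O(\Lambda)$: the numbers $\log|H_\nu|$ are $O(\Lambda)$ by (7), and Lemma 4 compares our root with a root above a fixed parameter.

Let $P_1$ be obtained by appending $l$ to $P$, and put $N=P_1^*\setminus P^*$. Use coordinates given by a basis containing $P_1$. We have $a_{kl}\neq0$ for $k\in N$. Fix elements $g_k$, $k\in N$, as in Lemma 2.

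Let $M$ be fixed for the moment, and put $y'=A_lyY/M$, so that $y=o(y')$. Start from the real point where $\varphi_p=r_p$ for $p\in P$, the other coordinates being those of $\xi_0$, and move the coordinate $\varphi_l$. Proposition 1 gives a point $x=\xi_0+O(y^{1/4})$ such that
$$\Gamma n(\varphi_l(x))a(y')\to\Gamma a(1/M),$$
and such that (2) holds for $\psi_k=\varphi_k$ and $\eta_k=a_{kl}y'$, $k\in N$.

The first relation says that some element of $\Gamma$ equals $n(\varphi_l(x))a(y')(1+o(1))a(M)$. Its second column defines a rational number $r_l$, with denominator $q_l$, such that
$$r_l=\varphi_l(x)+o(y'),\qquad q_l^2\sim\frac1{My'}=\frac1{A_lyY}.\tag{9}$$
Define $z_l$, and $z_k,u_k$ for $k\in N$, as in subsection 4.3. For $\sigma_l=M\tau$, and for the other coordinates equivalent to the $\sigma_p$, we obtain
$$(|a_{kl}|y'/y)^{\kappa_k}u_k\to\pm(f_k|g_k)(-1/\tau),\qquad \mathrm{ht}(z_k)=O(1)\qquad(k\in N),\tag{10}$$
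locally uniformly for $\tau\in\mathfrak H$.

We now let $M$ tend to infinity so slowly that:

- relations (9) and (10) remain true, and $M=o(Y)$;
- the equivalences in (C3) hold for $|t|\le M$;
- $M\,\mathrm{ht}(z_k(\sigma))=O(Y_p)$ for the pairs $(k,p)$ occurring in (C2).

We put $\rho=M/10$ and $\sigma^1=(\sigma,iY)$.

### 5.2. Slow variation of the dependent values

We consider two kinds of centres in $\mathbf C^{P_1}$: the points $(\sigma,is)$ with $M\le s\le Y$, and the points $\sigma^1+iv$ with $v$ real and $|v|=o(Y)$.

At $(\sigma,is)$, the choice of $A_l$ gives $|\mathrm{Im}\,z_k|\asymp\mathrm{Im}\,z_l\asymp y'M/s$ for $k\in N$. Moreover $z_k$ differs by $O(y')$ from its value for $s=M$. The hyperbolic distance between these two values is thus at most $\log(s/M)+O(1)$, and (10) gives
$$\mathrm{ht}(z_k)=O(s/M)\qquad(k\in N).\tag{11}$$
Passing from $\sigma^1$ to $\sigma^1+iv$ moves every $z_k$ by a hyperbolic distance $o(1)$.

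On the polydisc of radius $4\rho$ around a centre $\sigma'$, each $z_k$, $k\in P_1^*$, moves by a hyperbolic distance $O(\max_p\rho/\mathrm{Im}\,\sigma'_p)$. Here $p$ runs through the indices on which $\varphi_k$ depends. By (11) and the choice of $M$, this distance is $O(1/\mathrm{ht}(z_k))$. Lemma 5 therefore applies, with uniform constants.

Let $H$ be a fixed non-zero polynomial over $\mathbf k$ in the parameters of the system (4) attached to $P_1$. Put
$$\|H\|_{\sigma'}=\sup\{|H(y,u(\sigma'+\rho t),\beta',b')|\ :\ |t|\le1,\ (\beta',b')\in\mathcal B\}.$$
Regard $H$ also as a polynomial in $(u_k)_{k\in N},\beta,b$, so that $[H]$ is defined by the old configuration.

On the polydisc around $(\sigma,iM)$, the coefficients of this polynomial are constant up to factors $1+o(1)$. By (10) and Lemma 2, its monomials, multiplied by suitable powers of $y'/y$, converge to linearly independent functions. Hence
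$$\log\|H\|_{(\sigma,iM)}=\log[H]+O(\log Y).$$
Applying Lemma 5 along a chain of polydiscs, we obtain, for two centres of the same kind,
$$\big|\log\|H\|_{\sigma'}-\log\|H\|_{\sigma''}\big|\le C(1+|\sigma'-\sigma''|/\rho).\tag{12}$$
Since $\rho\to\infty$, it follows that
$$\log\|H\|_{\sigma^1+iv}=\log[H]+o(Y)\qquad(|v|=o(Y)).\tag{13}$$
Lemma 5 has one more consequence:

$(*)$ For every centre $\sigma'$, the function $H(y,u(\sigma'+\rho t),\beta',b')/\|H\|_{\sigma'}$ converges, for $|t|<3$, to a holomorphic function of $(t,\beta',b')$ which is not identically zero.

### 5.3. Adjusting the heights

The old root is also a root of the system attached to $P_1$. Its parameter $\omega^0$ is obtained by replacing $b_l$ by $\lambda_l$ and putting $u_k=y^{\kappa_k}w_k$ for $k\in N$. For such $k$ we have
$$u_k\to\beta_k\Big(1-b_k\Big/\sum_{p\in P_1}a_{kp}b_p\Big)^{\kappa_k}.$$
The coordinates of $\omega^0$ other than $y$ and $u(\sigma)$ thus tend to a generic tuple. By (7), we have $|H(\omega^0)|\asymp[H]$ for every $H\ne0$. In particular $X_{P_1}$ dominates its space of parameters. From now on, $H_\nu$ and $\mathrm{Log}$ refer to $X_{P_1}$.

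For $|v|=o(Y)$, let $\omega(v)$ maximize $|\prod_\nu H_\nu|$ on the set used to define $\|\cdot\|_{\sigma^1+iv}$. By $(*)$, we have
$$|H_\nu(\omega(v))|\asymp\|H_\nu\|_{\sigma^1+iv}.\tag{14}$$
Since this holds for every choice of $v$, it holds uniformly on any given ball of radius $o(Y)$.

For $p\in P_1$, put $m_p(v)=\log|f_p(z_p(\sigma_p^1+iv_p))|$. By (6),
$$m_p(v)=m_p(0)-\alpha_pv_p+O(1).$$
Define the *defect* of a root above $\omega(v)$ to be $\max_{p\in P_1}\big|\log|w_p|-m_p(v)\big|$.

Compare $\omega^0$ and $\omega(0)$ by means of (13), (14) and Lemma 4. We find a root above $\omega(0)$ whose $\mathrm{Log}$ differs by $o(Y)$ from that of the old root. By (C4), (6) and the definition of $Y$, its defect is at most some $\Theta$, with $1\le\Theta=o(Y)$. We work in the ball $|v|\le\sqrt{\Theta Y}$, and iterate as in Nadler's theorem on set-valued contractions [N].

Given a root above $\omega(v)$ with defect $\delta$, put
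$$v'_p=v_p-\frac{\log|w_p|-m_p(v)}{\alpha_p}.$$
Then $|v'-v|=O(\delta)$. By (12), (14) and Lemma 4, there is a root above $\omega(v')$ whose $\mathrm{Log}$ differs from that of the given root by $O(1+\delta/\rho)$. Its defect is at most $C_2(1+\delta/\rho)$, with $C_2$ fixed. This is at most $\delta/2$ as long as $\delta\ge4C_2$.

The successive displacements add up to $O(\Theta)$, so the iteration stays in our ball. It ends with a point $v=o(Y)$ and a root above $\omega(v)$ of bounded defect. The $\mathrm{Log}$ of this root differs by $o(Y)$ from that of the old root.

### 5.4. The new configuration

Apply $(*)$ at $\sigma^1+iv$ to the countably many non-zero elements of $\mathbf k[(u_k)_{k\in P_1^*}]$. Fix a *real* vector $t$, with $|t|<1$, at which none of the limits vanishes, and put
$$\sigma^{\mathrm{new}}=\sigma^1+iv+\rho t.$$

Conditions (C1) and (C2) follow from the old ones and from (9) and (11). Condition (C3) follows from the choice of $t$, from (13) and from $\rho\to\infty$.

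Choose a point of $\mathcal B$ which is generic for $\sigma^{\mathrm{new}}$. By (7) and the choice of $t$, the value of $|H_\nu|$ at the resulting parameter is $\asymp\|H_\nu\|_{\sigma^1+iv}$. Lemma 4 gives a root above this parameter whose $\mathrm{Log}$ is at bounded distance from that of the root found in subsection 5.3. Since $t$ is real, (6) shows that the $|f_p(z_p)|$ have changed only by bounded factors. This gives the first part of (C4).

Finally, let $k\notin P_1\cup P_1^*$ be such that $f_k$ has no zeros. The number $\log^+(1/|\lambda_k-b_k|)$ was $O(Y)$ by the choice of $l$, and it has changed by $o(Y)$. This gives the second part of (C4), and completes the proof of Proposition 2.

## 6. Proofs of the theorems

### 6.1. The imaginary parts of the other arguments

Take a configuration as in Proposition 2. Among the bases containing $P$, let $B$ minimize $\sum_{p\in B\setminus P}|\lambda_p|$. By the exchange property,
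$$|\lambda_p|\le|\lambda_k|\quad\text{if } k\in T,\ p\in B\setminus P\text{ and }a_{kp}\ne0.\tag{15}$$
Put $\eta_p=\mathrm{Im}\,z_p(\sigma_p)$ for $p\in P$, and $\eta_p=\epsilon_p|\lambda_p|y$ for $p\in B\setminus P$, where the $\epsilon_p>0$ are fixed. For $k\in T$, put $\eta_k=\sum_{p\in B}a_{kp}\eta_p$.

**Lemma 9.** — *The $\epsilon_p$ can be chosen so that, for every $k\in T$,*
$$|\eta_k|\asymp|\lambda_k|y,\qquad \lim|\eta_k|^{\kappa_k}|w_k|<\varepsilon_0,$$
*and $\eta_p=O(|\eta_k|)$ whenever $a_{kp}\neq0$.*

Suppose first that $a_{kp}\ne0$ for some $p\in P$. By (15),
$$c_0\le\Big|\sum_{p\in P}a_{kp}b_p\Big|\le(1+C_1)|\lambda_k|,$$
so that $|\lambda_k|\ge c_1$. If the $\epsilon_p$ are small, Lemma 8 and the choice of the $A_p$ give $|\eta_k|\asymp y$ and $|\eta_k|\le2C_1A^{(m)}y$. We conclude by (3) and (4).

In the opposite case, $\eta_k/(|\lambda_k|y)$ tends to $\sum_pa_{kp}\epsilon_p\lim|\lambda_p/\lambda_k|$. This linear form in the $\epsilon_p$ is non-zero, since $\sum_pa_{kp}\lambda_p/\lambda_k=1$. It suffices to take the $\epsilon_p$ small and outside finitely many hyperplanes. The last assertion follows from (15) and Lemma 8.

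For $k\in T$, we put
$$L_k(t)=\sum_{p\in B\setminus P}\Big(\lim\frac{a_{kp}\lambda_p}{\lambda_k}\Big)t_p,\qquad e_k=\lim\frac{y\lambda_k}{\eta_k}\in\mathbf C^*.$$
Let $T_0$ be the set of $k\in T$ such that $\lambda_k\to b_k$.

**Lemma 10.** — *The linear forms $L_k$, $k\in T_0$, are linearly independent.*

Otherwise there are $\gamma_k\in\mathbf k$, not all zero, such that $\sum_{k\in T_0}\gamma_ka_{kp}=0$ for every $p\in B\setminus P$ with $\lim\lambda_p\neq0$. Taking the limit of $\sum\gamma_k\lambda_k$, we find that $\sum_{k\in T_0}\gamma_kb_k$ is a linear combination over $\mathbf k$ of the $b_p$, $p\in P$. This contradicts the genericity of $b$.

### 6.2. Proof of Theorem 3

Fix elements $g_k\in\mathbf G$, $k\in T$, which will be specified below. Apply Proposition 1 in the coordinates given by $B$, along a general direction in which the $\varphi_p$, $p\in P$, are constant. We obtain a real point $x=\xi_0+O(y^{1/4})$ such that $\varphi_p(x)=\mathrm{Re}\,z_p(\sigma_p)$ for $p\in P$, and such that (2) holds for $\psi_k=\varphi_k$, $k\in T$. Let $\Phi_k=\pm f_k|g_k$ denote the limit in (2).

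For $t\in\mathbf C^B$, define $\xi(t)$ by
$$\varphi_p=z_p(\sigma_p+t_p)\ \ (p\in P),\qquad \varphi_p=\varphi_p(x)+i\eta_p+y\lambda_pt_p\ \ (p\in B\setminus P).$$
For $k\in T$ and bounded $t$, the coordinates on which $\varphi_k$ depends differ by $O(|\eta_k|)$ from those of $x$. Hence
$$\frac{\varphi_k(\xi(t))-\varphi_k(x)}{\eta_k}\to i+e_kL_k(t).$$
We keep $t_p$ small for $p\notin P$, so that no $\varphi_k(\xi(t))$ is real.

Let $w(t,\beta')$ be the root given by Lemma 7 for the specialization $\xi(t)$ and the parameter $(y,u(\sigma+(t_p)_{p\in P}),\beta',b)$. It satisfies $F_1=\dots=F_r=0$ and $R\ne0$. By construction, $w_k(t,\beta')=f_k(\varphi_k(\xi(t)))$ for $k\in P^*$. It remains to obtain this equality for $k\in P\cup T$.

Divide the equation of index $p\in P$ by $w_p$, and multiply that of index $k\in T$ by $|\eta_k|^{\kappa_k}$. By (2), (6), (C4) and Lemma 7, these equations converge locally uniformly to
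$$C'_pe^{i\alpha_pt_p}=\bar w_p(\beta')\quad(p\in P),\qquad \Phi_k(i+e_kL_k(t))=\bar u_k(\beta')\quad(k\in T).\tag{16}$$
Here $C'_p\neq0$, and $\bar w_p,\bar u_k$ are holomorphic on $U$. The $\bar w_p$ do not vanish. The function $\bar u_k$ is identically zero if $k\in T_0$, and nowhere zero otherwise. After shrinking $U$, we have $|\bar u_k|<\varepsilon_0$ by Lemma 9.

It suffices to choose the $g_k$ so that the solutions of (16) have codimension $|P|+|T|$ at some point. Indeed, that point is then an isolated solution on a suitable affine subspace of dimension $|P|+|T|$, and it persists by Rouché's theorem in several variables. The equations of index $p\in P$ can always be solved for $t_p$, which occurs nowhere else. So only those of index $k\in T$ need be considered.

For $\beta'\in U$ and complex numbers $D_k$, consider the linear forms in $(t,d\beta')$
$$D_kL_k(t)-d\bar u_k(\beta')\qquad(k\in T).\tag{17}$$
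We claim that they are independent for $\beta'=\beta$ and suitable non-zero $D_k$.

Let $\theta_p$, $p\in B\setminus P$, be the limit of the differential of $\log\lambda_p$ with respect to $\beta'$ at $\beta$. The corresponding limit for $\log\lambda_k$ is $L_k(\theta)$. For $k\in T_0$ it is zero, because $\lambda_k\to b_k$ on the whole of $U$. For $k\in T\setminus T_0$, formula (8) gives
$$d\bar u_k=\bar u_k\big(d\beta'_k/\beta_k+\bar\mu_kL_k(\theta)\big),\qquad \bar\mu_k=\lim\mu_k\in\mathbf C^*.$$
Take $D_k=1$ for $k\in T_0$ and $D_k=\bar u_k(\beta)\bar\mu_k$ otherwise, and substitute $t=t'+\theta$. The forms (17) become $L_k(t')$ for $k\in T_0$, and $\bar u_k(\bar\mu_kL_k(t')-d\beta'_k/\beta_k)$ for the other $k$. The claim now follows from Lemma 10.

If $\bar u_k$ is constant, choose $g_k$ so that $\Phi_k(i)=\bar u_k$. This is possible by Proposition 2 when $k\in T_0$, and by Lemma 3 otherwise. The equation of index $k$ is then locally equivalent to $L_k(t)=0$, and we keep the value of $D_k$ found above.

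By the claim, some maximal minor of (17) is a non-zero function of $\beta'$ and of the remaining $D_k$. It is holomorphic in $\beta'$ and has degree at most $1$ in each $D_k$. The non-constant $\bar u_k$ are open maps. We can therefore choose $\beta^*\in U$ such that this minor is a non-zero polynomial at $\beta'=\beta^*$, and such that each non-constant $\bar u_k$ takes at $\beta^*$ a value in the dense open set given by Lemma 3 for $\pm f_k$.

For each such $k$, there are two choices of $g_k$ with $\Phi_k(i)=\bar u_k(\beta^*)$ and with distinct values of $D_k=e_k\Phi_k'(i)$. For one combination of these choices, the minor does not vanish. The solutions of (16) then have the required codimension at a point where $\beta'=\beta^*$ and $t_p=0$ for $p\notin P$. Since $\xi(t)\to\xi_0$, Theorem 3 is proved.

To deduce the corollary, take for $\mathfrak p$ the ideal generated by an irreducible factor of $F$ which is not a monomial. After renumbering, this factor involves $w_1$. Apply Theorem 3 on the intervals where $\varphi_1$ is a coordinate.

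### 6.3. Proof of Theorems 2 and 1

Let $V$ be as in Theorem 2, and let $R$ be a polynomial which does not vanish identically on $V$. Let $W$ be the closure of the projection of $V$ to the $z$-space. Near a suitable ball $\Omega\subset\mathbf R^m$, a branch of $W$ is given by $z_k=\varphi_k(z_1,\dots,z_m)$. This embeds $\mathbf C(W)$ in a field of meromorphic functions.

After shrinking $\Omega$, each $\varphi_k$ is either real on $\Omega$ or nowhere real on it. Let $J\subset\{m+1,\dots,n\}$ be the set of indices of the second kind. By Pila's theorem, applied to the functions $\pm\varphi_k$, the $f_k(\varphi_k)$, $k\in J$, are algebraically independent over $\mathbf C(W)$. The same holds for the coordinates $w_k$, $k\in J$, on $V$. Our embedding therefore extends to $\mathcal K=\mathbf C(W)((w_k)_{k\in J})$ by $w_k\mapsto f_k(\varphi_k)$.

Let $\mathfrak p$ be the kernel of the map $\mathcal K[(w_k)_{k\notin J}]\to\mathbf C(V)$. It contains the equations of $V$ and does not contain $R$. Together with the $\varphi_k$, $k\notin J$, it satisfies the hypotheses of Theorem 3. We obtain a point of $V\cap\mathcal G$ at which $R\neq0$. This proves Theorem 2.

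Finally, let $W\times Z$ be free and broad. The rank functions $r_W$ and $r_Z$ of the algebraic matroids of $W$ and $Z$ satisfy $r_W(S)+r_Z(S)\ge|S|$ for all $S$. By the matroid union theorem [O], there is a set $I$ such that the $z_k$, $k\in I$, are algebraically independent on $W$, and the $w_k$, $k\notin I$, are algebraically independent on $Z$. Enlarging $I$, we may assume that $|I|=\dim W$. Theorem 1 now follows from Theorem 2.
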